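\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Z}{\mathbf Z}
\newcommand{\hh}{\mathfrak h}
\newcommand{\U}{\mathcal U}
\newcommand{\E}{\mathcal E}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Determinant of the Laplacian for ALE instantons]
{Determinant of the Laplacian for ALE gravitational instantons and root systems}
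\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant, the regularized determinant of the Laplacian of the hyperk\"ahler ALE four-manifolds of every type $A$, $D$, $E$ as a function on their moduli space. It is the product of an anomaly factor, given by the biharmonic energy of the Euler form, and an explicit product over the root subsystems of types $A_1$ and $A_2$. As a consequence, we obtain the determinant of every Gibbons--Hawking ALE multi-instanton in terms of its centres.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The zeta-regularized determinant of the Laplacian, introduced by Ray and Singer \cite{RS}, is a global spectral invariant, and its dependence on the metric can seldom be computed. On K\"ahler manifolds, the anomaly and curvature formulas of Bismut, Gillet and Soul\'e \cite{BGS} control one alternating product of determinants, the holomorphic torsion. On a hyperk\"ahler four-manifold, however, the scalar determinant cancels out of this product. It appears instead as the quaternionic torsion of K\"ohler and Weingart \cite{KW}. In this paper we compute it for the asymptotically locally Euclidean (ALE) hyperk\"ahler four-manifolds.

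The problem comes from the theory of instantons, where the determinant enters the one-loop measure on the moduli space. For Yang--Mills theory it was solved by 't~Hooft \cite{tH} for one instanton, and by Corrigan--Goddard--Osborn--Templeton \cite{CGOT}, Berg--L\"uscher \cite{BL} and Jack \cite{Jack} for all multi-instantons, in terms of integrals of the ADHM data. The gravitational problem arose in 1978, with the one-loop theory of Gibbons and Perry \cite{GP} and the instantons of Eguchi--Hanson \cite{EH} and Gibbons--Hawking \cite{GH}. Hawking and Pope \cite{HP} showed that on such a background the nonzero modes of the fields of spin at most two are generated by those of the scalar Laplacian. Page \cite{Page} and Atiyah \cite{At} found the Green functions of the Gibbons--Hawking spaces.

Much less has been known about the determinant itself. Its dependence on the scale is a local anomaly (see \cite{Wa} for a recent account), and on multi-Taub--NUT spaces Tong and Turner \cite{TT} evaluated a supersymmetric ratio of determinants by index theory. Sher \cite{Sh1}, \cite{Sh2} defined the determinant of an asymptotically conic manifold and showed that it is the contribution of a bubble to the determinant of a degenerating compact manifold. To our knowledge, its dependence on the moduli other than the scale was not known for any ALE instanton with $b_2\geq2$.

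Let $G\subset{\rm SU}(2)$ be a nontrivial finite group, and let $X$ be the smooth manifold underlying the minimal resolution of $\C^2/G$. The classes of square $-2$ in $H_2(X,\Z)$ form a root system $\Phi$. By Kronheimer \cite{Kr1}, \cite{Kr2}, the ALE hyperk\"ahler structures $X_\zeta$ on $X$ are classified by their periods $\zeta\in H^2(X,\R)\otimes\R^3$. Let $\mathcal S$ be the set of root subsystems of $\Phi$ of type $A_1$ or $A_2$. For $S\in\mathcal S$, set
$$
\ell_S(\zeta):=\sum_{\delta\in S\cap\Phi^+}|\zeta(\delta)|.
$$
This is the length of a segment or the perimeter of a triangle in $\R^3$. Let $W$ be the Weyl curvature operator of $X_\zeta$, so that $|W|^2dv/8\pi^2$ is the Euler form. Let $\psi$ be the decaying solution of $\Delta\psi=|W|^2$, and let $\E(\zeta)$ be the finite part of the logarithmically divergent integral $\int_X\psi^2dv$. (See Definitions~\ref{def:E} and \ref{def:det} for the precise meaning of $\E$ and $\det\Delta$.)

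\begin{theorem}\label{thm:main}
There is a constant $C_G>0$ such that, for all periods $\zeta$,
$$
\det\Delta(X_\zeta)=C_G\,\exp\Big(\frac{\E(\zeta)}{960\pi^2}\Big)\prod_{S\in\mathcal S}\ell_S(\zeta)^{1/30}.
$$
\end{theorem}

The exponential factor is a four-dimensional counterpart of Polyakov's action. For cyclic $G$, the energy $\E$ is the integral of an explicit algebraic function on $\R^3$ (Corollary~\ref{cor:GH}). For the types $D$ and $E$, it requires the solution of one Poisson equation on $X_\zeta$. We do not evaluate $C_G$.

A term of the form $\E$ is expected from perturbation theory around flat space. Following Costello \cite{Co}, Bittleston, Sharma and Skinner \cite{BSS} argued that the one-loop amplitudes of self-dual gravity are cancelled by a fourth order scalar field coupled to the curvature density. Theorem~\ref{thm:main} gives the exact relation on ALE spaces, where the cancellation is incomplete and leaves the product over $\mathcal S$.

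Our method is to derive a differential equation on the moduli space and then to study its singularities. A class $v\in H^2(X,\R)$ can be added to each of the three K\"ahler classes. We show that the sum $D_v$ of the three second variations of $\log\det\Delta$ is the integral of a local density (Theorem~\ref{thm:det}). For a related transgression formula for hyperholomorphic bundles, see Gerasimov--Kotov \cite{GK}. The same density occurs in $D_v\E$, together with the square of a bilinear form $m$ on $H^2(X,\R)$ (Theorem~\ref{thm:E}). The form $m$ is annihilated by every $D_v$. Lin, Shao, Wang and Yin \cite{LSWY} derived a system of the same shape, one equation being the quadratic source of the other, for couplings of string theory on $K3$. Finally, the pole of $m$ along the discriminant is a universal quantity, which we compute on an Eguchi--Hanson bubble (Theorem~\ref{thm:m}). Such a localization was carried out for holomorphic torsion by Dai and Yoshikawa \cite{DY}.

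The plan of the paper is the following. Section~2 recalls the ALE instantons and collects some identities and uniform estimates. In Section~3, we construct the deformations of the K\"ahler classes. In Section~4, we define the determinant and compute its second variation, and in Section~5 we do the same for $\E$. Section~6 determines $m$. In Section~7, we prove Theorem~\ref{thm:main} and apply it to the Gibbons--Hawking spaces.

\section{ALE gravitational instantons}

\subsection{The moduli space}
We equip $H_2(X,\R)$ with the negative of the intersection form, so that $|\delta|^2=2$ for $\delta\in\Phi$, and $\hh:=H^2(X,\R)$ with the dual inner product. Set
$$
\mu(\zeta):=\min_{\delta\in\Phi}|\zeta(\delta)|,\qquad
\U:=\{\zeta=(\zeta_1,\zeta_2,\zeta_3)\in\hh\otimes\R^3;\ \mu(\zeta)>0\}.
$$
The complement of $\U$ has codimension three, so $\U$ is connected. Throughout, $O(r^{-\kappa})$ includes the bound $O(r^{-\kappa-j})$ for the $j$-th derivatives, and $\Delta\geq0$ is the Hodge Laplacian.

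\begin{theorem}[Kronheimer \cite{Kr1}, \cite{Kr2}]\label{thm:Kr}
The following hold.
\begin{itemize}
\item[(1)] For $\zeta\in\U$ there is an ALE hyperk\"ahler structure $X_\zeta=(X,g,I_a,\omega_a)$ with $[\omega_a]=\zeta_a$ for $a=1,2,3$. It is unique up to isomorphisms acting trivially on $\hh$. Every non-flat ALE hyperk\"ahler four-manifold is of this form for some $G$.
\item[(2)] The end of $X_\zeta$ is identified with $\{r\geq R_0\}\subset\R^4/G$, where $g$ differs from the flat metric by $O(r^{-4})$. The radius $R_0$ and the bounds are uniform for bounded $\zeta$.
\item[(3)] If $\delta\in\Phi$ and $\zeta_2(\delta)=\zeta_3(\delta)=0$, then $\delta$ or $-\delta$ is a sum of classes of smooth $I_1$-holomorphic rational curves.
\end{itemize}
\end{theorem}

Rotating $\zeta$ by ${\rm SO}(3)$ does not change the metric, and $X_{\lambda\zeta}$ has the metric $\lambda g$. We use two standard facts \cite[Ch.~8]{Jo}. First, if $f=O(r^{-9/2})$, then $\Delta u=f$ has a unique decaying solution
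\begin{equation}\label{eq:green}
\Delta^{-1}f=\frac{|G|}{4\pi^2r^2}\int_Xf\,dv+O(r^{-5/2}),
\end{equation}
with estimates in the corresponding weighted H\"older spaces. Second, the $L^2$ harmonic $2$-forms are anti-self-dual, and each $v\in\hh$ is represented by exactly one of them. This form $\alpha_v$ is $O(r^{-4})$, and $\|\alpha_v\|_{L^2}=|v|$. Here forms are normed by $\beta\wedge*\beta=|\beta|^2dv$.

Our convention is that $R_{ijij}$ is a sectional curvature. The curvature operator vanishes on $\Lambda^+$ and is trace-free on $\Lambda^-$. We denote it by $W$ and put $|W|^2=\tr W^2$, so that $R_{iklm}R_{jklm}=|W|^2g_{ij}$. By the Gauss--Bonnet formula and \eqref{eq:green},
\begin{equation}\label{eq:psi}
\int_X|W|^2dv=8\pi^2Q,\qquad \psi:=\Delta^{-1}|W|^2=\frac{2Q|G|}{r^2}+O(r^{-5/2}),
\end{equation}
where $Q:=\chi(X)-1/|G|$.

\begin{definition}\label{def:E}
For $\zeta\in\U$ and $v,w\in\hh$, we define
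\begin{gather*}
\E(\zeta):=\lim_{R\to\infty}\Big(\int_{r\leq R}\psi^2dv-8\pi^2Q^2|G|\log R\Big),\\
m_\zeta(v,w):=\int_X\la(W+\psi)\alpha_v,\alpha_w\ra\,dv.
\end{gather*}
\end{definition}

Since $r$ differs from a distance function by a bounded amount, $\E$ does not depend on the coordinates at infinity.

\subsection{Some identities on hyperk\"ahler four-manifolds}
For a symmetric tensor $S$, set $S_a:=\sum S_{ij}\,e^i\wedge I_ae^j$. Thus $(\nabla^2f)_a=dd^c_af$, where $dd_a^c=2i\partial\db$ with respect to $I_a$. We write
$$
dd^c_af=-\tfrac12(\Delta f)\,\omega_a+P_af,\qquad P_af\in\Gamma(\Lambda^-).
$$
The operators $P_a$ commute with $\Delta$, and $dd^c_a\beta=-(P_a^*\beta)\,dv$ for $\beta\in\Gamma(\Lambda^-)$. Sums over $a$ run from $1$ to $3$ unless otherwise stated.

\begin{lemma}\label{lem:alg}
Put $I_0=1$. The following identities hold:
\begin{itemize}
\item[(1)] $\sum_aS_a\wedge S'_a=2(\tr S\,\tr S'-\la S,S'\ra)\,dv$.
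\item[(2)] $\sum_{a=0}^3I_a\,dd^*I_a^{-1}=\Delta$ on $1$-forms, and $\sum_aP_aP_a^*=\frac12\Delta^2$ on $\Gamma(\Lambda^-)$.
\item[(3)] $\sum_aP_a^*WP_af=-\Div(|W|^2\nabla f)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) It suffices to take $S=\xi\otimes\xi$ and $S'=\eta\otimes\eta$. Then
$$
S_a\wedge S_a'=(|\xi|^2|\eta|^2-\la\xi,\eta\ra^2-\la I_a\xi,\eta\ra^2)\,dv,
$$
and we sum using $\sum_{a=0}^3I_a\xi\otimes I_a\xi=|\xi|^2g$.

(2) By the last identity, $\sum_{a=0}^3 I_add^*I_a^{-1}$ is a parallel contraction of $\nabla\nabla$ with the same symbol as $\nabla^*\nabla=\Delta$. The difference is linear in $W$ and equivariant under the holonomy group ${\rm SU}(2)$. It vanishes, because ${\rm Sym}^4\C^2$ does not occur in ${\rm End}(T^*X)\otimes\C$. Hence, for $\beta\in\Gamma(\Lambda^-)$,
$$
\sum_aP_aP_a^*\beta=\sum_a(dI_add^*I_a^{-1}d^*\beta)^-=(d\Delta d^*\beta)^-=\tfrac12\Delta^2\beta.
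$$

(3) We have $R(\xi,I_a\xi,\eta,I_a\eta)=R(\xi,\eta,\xi,\eta)+R(\xi,I_a\eta,\xi,I_a\eta)$. Since ${\rm Ric}=0$, it follows that $\sum_a\la WS_a,S'_a\ra=2R_{ikjl}S_{ij}S'_{kl}$. The curvature tensor is divergence-free, so the left hand side of (3) equals
$$
2\nabla_j(R_{ikjl}\nabla_i\nabla_k\nabla_lf)=-\nabla_j(R_{ikjl}R_{ikml}\nabla_mf).\qedhere
$$
\end{proof}

Let $\alpha$ be a harmonic anti-self-dual form, and set
$$
b:=|\alpha|^2,\qquad p:=|W|^2|\alpha|^2,\qquad q:=|W\alpha|^2.
$$
We recall the Weitzenb\"ock formulas (see \cite{De} for the second)
\begin{equation}\label{eq:weitz}
\Delta=\nabla^*\nabla-2W\quad\text{on }\Gamma(\Lambda^-),\qquad \nabla^*\nabla W=6W^2-2|W|^2.
\end{equation}
At a point, choose an orthonormal basis $\sigma_A$ of $\Lambda^-$ with $W\sigma_A=\lambda_A\sigma_A$, such that the endomorphisms $J_A=\sqrt2\,\sigma_A$ satisfy $J_1J_2=J_3$. The curvature of the bundle $\Lambda^-$ is $\Omega_{ij}=-\sum_A\lambda_A\sigma_A(e_i,e_j)\,{\rm ad}\,\sigma_A$. It is divergence-free, and
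\begin{equation}\label{eq:Omega}
\Omega^2:=\Omega_{ij}\Omega_{ij}=4(W^2-|W|^2).
\end{equation}

\begin{lemma}\label{lem:divdiv}
The tensor $S_{ij}=\la\nabla_i\alpha,\nabla_j\alpha\ra$ satisfies
$$
\Div\Div S=\la\alpha,\Delta(W\alpha)\ra-\tfrac12\Delta|\nabla\alpha|^2.
$$
\end{lemma}

\begin{proof}
Put $y_1=\la W\nabla_i\alpha,\nabla_i\alpha\ra$ and $y_2=\la(\nabla_iW)\alpha,\nabla_i\alpha\ra$. Write $\nabla\alpha=\sum\xi_A\otimes\sigma_A$. The equation $d^*\alpha=0$ says that $\sum J_A\xi_A=0$. For a cyclic permutation $(A,B,C)$ it gives
$$
\la J_A\xi_B,\xi_C\ra=\la J_B\xi_B,J_C\xi_C\ra=|\xi_A|^2-\tfrac12|\nabla\alpha|^2.
$$
Since $\sum\lambda_A=0$, we get $\la\nabla_i\alpha,\Omega_{ij}\nabla_j\alpha\ra=2\sum\lambda_A\la J_A\xi_B,\xi_C\ra=2y_1$. Now
$$
\nabla_iS_{ij}=-2\la W\alpha,\nabla_j\alpha\ra+\tfrac12\nabla_j|\nabla\alpha|^2+\la\nabla_i\alpha,\Omega_{ij}\alpha\ra.
$$
By \eqref{eq:weitz} and \eqref{eq:Omega}, the divergence of this is
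$$
-2(y_1+y_2-2q)-\tfrac12\Delta|\nabla\alpha|^2+2(q-p)+2y_1.
$$
On the other hand, $\la\alpha,\Delta(W\alpha)\ra=6q-2p-2y_2$ by \eqref{eq:weitz}.
\end{proof}

\subsection{Uniform estimates}
Constants $c,C>0$ without subscript depend only on $G$. By the Bishop--Gromov inequality, $cR^4\leq\Vol B(x,R)\leq CR^4$ for every ball in every $X_\zeta$. Consequently the isoperimetric constant is uniform, and by Li--Yau \cite{LY} the heat kernel satisfies
\begin{equation}\label{eq:LY}
K(t,x,y)+\sqrt t\,|d_xK(t,x,y)|\leq Ct^{-2}e^{-d(x,y)^2/5t}.
\end{equation}
Thus the Green function is at most $Cd(x,y)^{-2}$, and
\begin{equation}\label{eq:psibound}
0<\psi(x)\leq C\Big(R^2\sup_{B(x,R)}|W|^2+R^{-2}\Big)\qquad(R>0).
\end{equation}
Let $\rho(x)$ be the largest $R$ such that $|W|\leq R^{-2}$ on $B(x,R)$. By the injectivity radius estimate of \cite{CGT} and elliptic regularity, the metric has uniformly bounded geometry near $x$ at the scale $\rho(x)$.

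\begin{lemma}\label{lem:bubble}
Suppose that $\sup|W|$ is bounded on a sequence $X_{\zeta_j}$ and that $|W|(x_j)$ is bounded away from zero. Then a subsequence of $(X_{\zeta_j},x_j)$ converges smoothly to a non-flat ALE hyperk\"ahler manifold $Y$. For large $j$ the convergence induces an isometric embedding $H_2(Y,\Z)\to H_2(X,\Z)$, and the periods of the images converge to those of $Y$.
\end{lemma}

\begin{proof}
A smooth pointed limit exists because the geometry is bounded. It is hyperk\"ahler and non-flat, with Euclidean volume growth and square integrable curvature. Hence it is ALE by Bando--Kasue--Nakajima \cite{BKN}. Its homology is carried by a compact set, which gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:unif}
For all $\zeta\in\U$, the following estimates hold:
\begin{itemize}
\item[(1)] $|W|+\psi\leq C\rho^{-2}$ and $\rho^2\geq c\mu(\zeta)$. In particular, $|m_\zeta|\leq C/\mu(\zeta)$.
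\item[(2)] $\Vol\{\rho\leq R\}\leq CR^4$ for all $R>0$.
\item[(3)] $|\E(\zeta)|\leq C(1+|\log\mu(\zeta)|+|\log|\zeta||)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) The first estimate follows from \eqref{eq:psibound} with $R=\rho(x)$. If the second fails, then after rescaling there is a sequence with $\sup|W|=1$ and $\mu(\zeta_j)\to\infty$. A root of the limit $Y$ in Lemma~\ref{lem:bubble} gives roots of $X$ with bounded periods, which is a contradiction.

(2) By the $\epsilon$-regularity theorem for non-collapsed Einstein metrics \cite{An}, \cite{BKN}, the condition $\rho(x)\leq R$ implies $\int_{B(x,2R)}|W|^2dv\geq c$. By \eqref{eq:psi}, the set $\{\rho\leq R\}$ is therefore covered by at most $C$ balls of radius $4R$.

(3) Since $\E(\lambda\zeta)=\E(\zeta)-4\pi^2Q^2|G|\log\lambda$, we may assume $|\zeta|=1$. On $\{r\geq2R_0\}$ we have $\rho\geq cr$. Hence $\psi=O(r^{-2})$ there, and its flat Laplacian is $O(r^{-8})$, uniformly in $\zeta$. It follows that the expansion \eqref{eq:psi} is uniform, so the end contributes a bounded amount to $\E$. The rest of $X$ has bounded volume by the isoperimetric inequality. By (1) and (2), each set $\{2^{-j-1}<\rho\leq2^{-j}\}$ contributes at most $C$, and at most $C(1+|\log\mu|)$ of these sets with $j\geq0$ are nonempty.
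\end{proof}

\section{A family of K\"ahler metrics}

Fix $\zeta\in\U$ and $a\in\{1,2,3\}$. For small $v\in\hh$, the implicit function theorem and \eqref{eq:green} give a unique small solution $f=O(r^{-9/2})$ of
$$
2f\,dv=(\alpha_v+dd^c_a\Delta^{-1}f)^2.
$$
It depends smoothly on $v$ in weighted H\"older norms. Put $\varphi=\Delta^{-1}f=O(r^{-2})$. Then
\begin{equation}\label{eq:family}
\omega:=\omega_a+\alpha_v+dd^c_a\varphi
\end{equation}
is a K\"ahler form for $I_a$ with $\omega^2=\omega_a^2$. Replacing $\omega_a$ by $\omega$ and keeping the other two forms, we obtain the hyperk\"ahler manifold $X_{\zeta+v\otimes e_a}$, where $e_a$ is the standard basis of $\R^3$. \emph{The complex structure $I_a$ and the volume form are constant in this family.} The derivative $\partial_w\omega$ in a direction $w\in\hh$ is a closed primitive $(1,1)$-form in $L^2$. Hence it is the harmonic form $\alpha_w$ of the deformed metric.

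Performing this construction successively for $a=1,2,3$, we see that $\E$ and $m$ are smooth on $\U$. The leading term in \eqref{eq:psi} is independent of $\zeta$. Hence the derivatives of $\psi$ with respect to the parameters are $O(r^{-5/2})$, and $\E$ may be differentiated under the integral sign.

From now on we fix $v\in\hh$ and put $\alpha=\alpha_v$ and $u=\Delta^{-1}b$. A dot with the subscript $a$ denotes the derivative at $s=0$ along $\zeta+sv\otimes e_a$ in the family \eqref{eq:family}. For any quantity $F$ depending on the metric, we set
$$
D_vF:=\sum_a\ddot F_a.
$$
For a function on $\U$, this is the Euclidean operator $\sum_a\partial^2/\partial s_a^2$ applied to $F(\zeta+v\otimes s)$. We regard $\alpha$ also as a multiplication operator from functions to $\Gamma(\Lambda^-)$, with adjoint $\alpha^*$. Let $g^*$ be the metric on $T^*X$.

\begin{lemma}\label{lem:var}
We have $\dot\omega_a=\alpha$, $\ddot\omega_a=-dd^c_au$ and
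$$
\dot\Delta_a=\alpha^*P_a=P_a^*\alpha,\qquad (D_v\Delta)f=2b\Delta f-2\la\nabla^2u,\nabla^2f\ra,
$$
$$
D_vg^*=2bg+2\nabla^2u,\qquad \alpha^*\Delta(f\alpha)=d^*(b\,df).
$$
\end{lemma}

\begin{proof}
Differentiating $\omega^2=\omega_a^2$ twice gives $\omega_a\wedge\ddot\omega_a=b\,dv$, so $\ddot\varphi_a=-u$. Next we differentiate $(\Delta f)\,dv=-\omega\wedge dd_a^cf$, and use the symmetry of $\Delta$ and Lemma~\ref{lem:alg}~(1). The formula for $D_vg^*$ is read off from the principal symbol. The last formula follows from $\Delta(f\alpha)=(\Delta f)\alpha-2\nabla_{\nabla f}\alpha$.
\end{proof}

\section{The determinant and its behavior under the deformation}

\subsection{The regularized heat trace}
Set $k_t(x):=K(t,x,x)$ and $\Theta_t:=d_xd_yK(t,x,y)|_{x=y}$. Let $\Theta_t^\circ$ be the trace-free part of the symmetric tensor $\Theta_t$.

\begin{lemma}\label{lem:local}
For all $t>0$, we have $|\Theta^\circ_t|\leq C(\rho^2+t)^{-3}$. For $t\leq\rho^2$, we have
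$$
\Big|k_t-\frac1{(4\pi t)^2}-\frac{|W|^2}{720\pi^2}\Big|\leq Ct\rho^{-6}.
$$
\end{lemma}

\begin{proof}
By \eqref{eq:LY} and the semigroup property, $|\Theta_t|\leq Ct^{-3}$. For $t\leq\rho(x)^2$, rescale so that $\rho(x)=1$. By \eqref{eq:LY} and bounded geometry near $x$, the local heat expansion \cite{Va} holds with uniform remainders, also after differentiation. This gives the estimate for $k_t$. The coefficients of $t^{-3}$, $t^{-2}$, $t^{-1}$ in $\Theta_t$ are natural symmetric tensors with at most four derivatives of the metric. When ${\rm Ric}=0$, such tensors are combinations of $g_{ij}$, $|W|^2g_{ij}$ and $R_{iklm}R_{jklm}=|W|^2g_{ij}$. They do not contribute to $\Theta_t^\circ$.
\end{proof}

Since $\rho$ is comparable to $r$ at infinity, the integral
$$
\theta_\zeta(t):=\int_X\big(k_t-(4\pi t)^{-2}\big)\,dv
$$
converges absolutely, and $\theta_\zeta(t)=Q/90+O(t)$ as $t\to0$, locally uniformly in $\zeta$.

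\begin{proposition}\label{prop:first}
We have
\begin{equation}\label{eq:first}
\dot\theta_a(t)=-t\int_X\la\dot g^*_a,\Theta_t\ra\,dv,\qquad |\dot\theta_a(t)|\leq\frac{C|v|\,t}{(\mu+t)^2}.
\end{equation}
Moreover, $|\theta_\zeta(t)-\theta_\infty|\leq C|\zeta|/t$ for a number $\theta_\infty$ independent of $\zeta$.
\end{proposition}

\begin{proof}
The tensor $\dot g_a^*$ is trace-free and bounded by $C|\alpha|$. By Lemma~\ref{lem:local} and Proposition~\ref{prop:unif}, $\|\Theta_t^\circ\|_{L^2}\leq C(\mu+t)^{-2}$. Hence the integral in \eqref{eq:first} converges and satisfies the stated bound.

Duhamel's formula gives
$$
\dot k_{t,a}(x)=-\int_0^td\sigma\int_X\dot g_a^*\big(d_zK(\sigma,z,x),d_zK(t-\sigma,z,x)\big)\,dv(z).
$$
Multiply this by a cut-off function $\chi_R(x)=\chi(r(x)/R)$ and integrate in $x$. If $\chi_R(x)$ is replaced by $\chi_R(z)$, the result is $-t\int\chi_R\la\dot g_a^*,\Theta_t\ra dv$. Since
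$$
|\chi_R(x)-\chi_R(z)|\leq C_\zeta\frac{(1+d(x,z))^2}{R+r(z)},
$$
the estimate \eqref{eq:LY} bounds the error by $C_{\zeta,t}\int_X(1+r)^{-4}(R+r)^{-1}dv$. This tends to zero as $R\to\infty$, uniformly along the deformation, and \eqref{eq:first} follows.

From $\theta_{\lambda\zeta}(\lambda t)=\theta_\zeta(t)$ and \eqref{eq:first} we get $|t\partial_t\theta_\zeta|\leq C|\zeta|/t$. So the limit $\theta_\infty$ exists, with the stated rate. It is constant on $\U$ by \eqref{eq:first}.
\end{proof}

\begin{definition}[cf.\ \cite{Sh1}]\label{def:det}
For $0<\Re z<1$, set
$$
Z(z):=\frac1{\Gamma(z)}\int_0^\infty t^{z-1}(\theta_\zeta(t)-\theta_\infty)\,dt.
$$
This function extends holomorphically to $z=0$. We define $\det\Delta(X_\zeta):=e^{-Z'(0)}$.
\end{definition}

Up to a constant independent of $\zeta$, we have the locally uniform limit
\begin{equation}\label{eq:logdet}
\log\det\Delta=-\lim_{\epsilon\to0,\,T\to\infty}\Big(\int_\epsilon^T\theta_\zeta(t)\frac{dt}t+\frac Q{90}\log\epsilon-\theta_\infty\log T\Big).
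\end{equation}
By \eqref{eq:first}, the gradient on $\U$ satisfies
\begin{equation}\label{eq:grad}
|d\log\det\Delta|\leq C/\mu(\zeta).
\end{equation}

\subsection{The second variation}

\begin{theorem}\label{thm:det}
The following equality of distributions on $\U$ holds:
$$
D_v\log\det\Delta=\frac1{1920\pi^2}\int_X(p+2q)\,dv.
$$
\end{theorem}

\begin{proof}
\emph{(Step 1)} We express $D_v\theta/t$ as a derivative in $t$. For $\sigma,\tau\geq0$ with $\sigma+\tau>0$, set
$$
T(\sigma,\tau):=\Tr(\alpha^*e^{-\sigma\Delta}\alpha\,e^{-\tau\Delta}),\qquad J(t):=\int_0^tT(t-\tau,\tau)\,d\tau.
$$
The manifold $X_\zeta$ has bounded geometry, and each operator trace below contains two factors which are $O(r^{-4})$ and a heat operator of time at least $t/2$, where $t=\sigma+\tau$. Hence these traces converge, are cyclic, and are smooth up to $\sigma=0$ and $\tau=0$. The tensor $\ddot g^*_a$ is $O(r^{-4})$ and its trace is $O(r^{-8})$. So we may differentiate \eqref{eq:first} under the integral sign:
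\begin{equation}\label{eq:second}
\frac{D_v\theta(t)}t=-\int_X\la D_vg^*,\Theta_t\ra\,dv+\sum_a\int_0^t\Tr(\dot\Delta_ae^{-(t-\tau)\Delta}\dot\Delta_ae^{-\tau\Delta})\,d\tau.
\end{equation}
By Lemmas~\ref{lem:var} and \ref{lem:alg}~(2),
$$
\sum_a\dot\Delta_ae^{-\sigma\Delta}\dot\Delta_a=\sum_a\alpha^*P_ae^{-\sigma\Delta}P_a^*\alpha=\tfrac12\alpha^*\Delta^2e^{-\sigma\Delta}\alpha.
$$
Thus the second term of \eqref{eq:second} is $\frac12\int_0^tT_{\sigma\sigma}(t-\tau,\tau)\,d\tau$. Now
$$
J''(t)=T_\tau(0,t)+T_\sigma(0,t)+\int_0^tT_{\sigma\sigma}(t-\tau,\tau)\,d\tau,
$$
where $T_\tau(0,t)=\int b\,\partial_tk_t\,dv$ and, by Lemma~\ref{lem:var}, $T_\sigma(0,t)=-\int b\tr\Theta_t\,dv$. Hence the second term equals $\frac12(J''+B)$, with
$$
B(t):=\int_Xb\,(\tr\Theta_t-\partial_tk_t)\,dv.
$$

For the first term, the heat equation and the symmetry of $K$ give $\Div\Theta_t=\frac12d(\partial_tk_t+\tr\Theta_t)$. Hence $\Div\Theta_t^\circ=\frac12d\eta$, where $\eta=\partial_tk_t+\frac12\tr\Theta_t$. At infinity $\eta$ tends to $\eta_\infty=-(4\pi)^{-2}t^{-3}$. Since $u=O(r^{-2})$, integration by parts gives $2\int\la\nabla^2u,\Theta^\circ_t\ra dv=-\int b\,(\eta-\eta_\infty)\,dv$. Therefore
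$$
\int_X\la D_vg^*,\Theta_t\ra\,dv=\int_X\big(\tfrac32b\tr\Theta_t+2\la\nabla^2u,\Theta_t^\circ\ra\big)dv=B+\eta_\infty|v|^2.
$$
Let $k_t^1$ be the pointwise trace of the heat kernel on $1$-forms. The pointwise trace of the kernel of $de^{-t\Delta}d^*$ is $\tr\Theta_t$, so Lemma~\ref{lem:alg}~(2) gives $4\tr\Theta_t=-\partial_tk^1_t$. Altogether,
\begin{equation}\label{eq:M}
D_v\theta=tM',\qquad M(t):=\frac12\Big[J'(t)+\int_Xb\,\big(k_t+\tfrac14k_t^1\big)dv-\frac{|v|^2}{(4\pi t)^2}\Big].
\end{equation}

\emph{(Step 2)} We show that $M(t)\to0$ as $t\to\infty$, with a bound that is locally uniform in $\zeta$. Since ${\rm Ric}=0$, Kato's inequality gives $0\leq k_t^1\leq4k_t\leq Ct^{-2}$. It remains to treat $J'$. By the spectral theorem, $T(\sigma,\tau)=\int e^{-\sigma\lambda-\tau\lambda'}d\nu(\lambda,\lambda')$ for a positive measure $\nu$. This measure gives no mass to $\{\lambda'=0\}$, because there are no $L^2$ harmonic functions. We have
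$$
J'(t)=\int\frac{\lambda e^{-t\lambda}-\lambda'e^{-t\lambda'}}{\lambda-\lambda'}\,d\nu.
$$
The integrand tends to zero when $\lambda'>0$. For $t\geq2$ it is bounded by $C(e^{-\lambda}+e^{-\lambda'})$, whose integral is $C(T(1,0)+T(0,1))$. The claim follows by dominated convergence.

\emph{(Step 3)} We compute $M(0+)$. Let $y=\exp_xw$ and $dv(y)=\jmath(w)\,dw$. The heat kernel on $\Lambda^-$ has the expansion
$$
(4\pi\sigma)^{-2}e^{-|w|^2/4\sigma}\jmath(w)^{-1/2}\sum_j\sigma^jA_j(y,x),
$$
where $A_0$ is parallel transport. Write $a_j$ for the coefficients of the scalar heat kernel. In the product of the two kernels with $dv(y)$, the factors $\jmath$ cancel. With $t=\sigma+\tau$ and $\varrho=\sigma\tau/t$, the Gaussian integral in $w$ gives
\begin{equation}\label{eq:Texp}
T(\sigma,\tau)\sim\frac1{(4\pi t)^2}\int_X\Big[e^{\varrho\,\partial_w^2}\sum_{j,l}\sigma^j\tau^l\la A_j\alpha(x),\alpha(y)\ra\,a_l\Big]_{w=0}dv(x).
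\end{equation}
This expansion is uniform in $\sigma/t\in[0,1]$ and may be differentiated in $t$ at fixed $\sigma/t$. The remainders are integrable, since all derivatives of $\alpha$ are in $L^2$.

Put $E=2W$ and $\Box=\nabla_i\nabla_i$. On the diagonal, the standard formulas \cite{Va} read
\begin{gather*}
A_1=E,\qquad\nabla_yA_1=\tfrac12\nabla E,\qquad\Box_yA_1=\tfrac2{45}|W|^2+\tfrac16\Omega^2+\tfrac13\Box E,\\
A_2=\tfrac1{45}|W|^2+\tfrac1{12}\Omega^2+\tfrac12E^2+\tfrac16\Box E.
\end{gather*}
The same formulas with $E=\Omega=0$ give $a_1$ and $a_2$. In the radial gauge, $(\partial_w^2)^2\alpha$ at $w=0$ is the symmetrized derivative
$$
\tfrac13(\nabla_i\nabla_i\nabla_j\nabla_j+\nabla_i\nabla_j\nabla_i\nabla_j+\nabla_i\nabla_j\nabla_j\nabla_i)\alpha=\Box^2\alpha-\tfrac12\Omega^2\alpha.
$$
By \eqref{eq:weitz} and \eqref{eq:Omega}, we have $\Box\alpha=-E\alpha$ and
$$
|E\alpha|^2=4q,\qquad\la\Omega^2\alpha,\alpha\ra=4q-4p,\qquad\la(\Box E)\alpha,\alpha\ra=4p-12q.
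$$
Integration by parts gives $\int\la(\nabla_iE)\alpha,\nabla_i\alpha\ra dv=\int(6q-2p)\,dv$. Modulo divergences, the coefficient of $\varrho\sigma$ in the bracket of \eqref{eq:Texp} is therefore
$$
\la(\Box_yA_1)\alpha,\alpha\ra+\la(\nabla_iE)\alpha,\nabla_i\alpha\ra+\la E\alpha,\Box\alpha\ra
=\big(\tfrac{32}{45}p-\tfrac{10}3q\big)+(6q-2p)-4q.
$$
The coefficient of $\sigma\tau$ vanishes, since $a_1=0$ on the diagonal. The other terms of degree two are as follows. The last row gives $t^{-3}$ times the integral of the monomial over $0\leq\tau\leq t$.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\varrho^2&\varrho\sigma&\varrho\tau&\sigma^2&\tau^2\\ \hline
p+q&-\frac{58}{45}p-\frac43q&\frac2{45}p&\frac{16}{45}p+\frac13q&\frac1{45}p\\ \hline
\frac1{30}&\frac1{12}&\frac1{12}&\frac13&\frac13
\end{array}
$$
The terms of degree one contribute a constant to $J$. Hence
$$
(4\pi)^2J'(t)=-\frac{|v|^2}{t^2}+\int_X\Big(\frac p{18}+\frac q{30}\Big)dv+O(t).
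$$
On $1$-forms, $E=0$ and the curvature satisfies $\tr\Omega^2=-4|W|^2$. Thus
$$
(4\pi)^2\big(k_t+\tfrac14k_t^1\big)=\frac2{t^2}+\Big(\frac2{45}-\frac1{12}\Big)|W|^2+O(t).
$$
Substituting into \eqref{eq:M}, we get, locally uniformly in $\zeta$,
$$
M(0+)=\frac1{32\pi^2}\int_X\Big(\frac p{60}+\frac q{30}\Big)dv.
$$

\emph{(Step 4)} By \eqref{eq:M}, $-D_v\int_\epsilon^T\theta\,dt/t=M(\epsilon)-M(T)$. By Steps 2 and 3, we may pass to the limit in \eqref{eq:logdet} in the sense of distributions.
\end{proof}

\section{Behavior of the energy under the deformation}

\subsection{The Euler form}
In the family \eqref{eq:family}, let $h$ be the Hermitian metric on the holomorphic tangent bundle of $I_a$. Let $F$ be its curvature, and put $H_v=h^{-1}\partial_vh$. Then $|W|^2dv=\tr(F\wedge F)$ and $\partial_vF=\db\partial H_v$, where $\partial$ is taken with the Chern connection. If an endomorphism $H$ corresponds to a $(1,1)$-form $\gamma$, then $\tr(H\,iF)=W\gamma$. Hence
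\begin{equation}\label{eq:BC}
\partial_v(|W|^2dv)=dd^c_a\tr(H_v\,iF)=dd_a^c(W\alpha_v).
\end{equation}
From $\partial_wH_v-\partial_vH_w=[H_v,H_w]$ and $(\db\partial+\partial\db)H=[F,H]$ we also get Donaldson's identity \cite{Do}
\begin{equation}\label{eq:Don}
\partial_w\tr(H_vF)-\partial_v\tr(H_wF)=\db\tr(H_v\,\partial H_w)+\partial\tr(H_w\,\db H_v).
\end{equation}

\begin{lemma}\label{lem:euler}
We have
$$
D_v|W|^2=-\Div(|W|^2\nabla u)-\la\alpha,\Delta(W\alpha)\ra-\tfrac12\Delta|\nabla\alpha|^2.
$$
\end{lemma}

\begin{proof}
We differentiate \eqref{eq:BC}. The endomorphism $H=H_v$ is trace-free, and $H^2=b/2$ is a scalar. Since $\dot H=h^{-1}\ddot h-H^2$ and $\tr F=0$, we have
$$
\tr(\dot H\,iF)=W\ddot\omega_a=-WP_au.
$$
Modulo the image of $\db$, we have
$$
\tr(H\,i\dot F)\equiv i\tr(\partial H\wedge\db H)=\tfrac12S_a,
$$
where $S_{ij}=\tr(\nabla_iH\,\nabla_jH)=\la\nabla_i\alpha,\nabla_j\alpha\ra$. Pairing with a test function and using Lemma~\ref{lem:alg}~(1), we find $\frac12\sum_add^c_aS_a=-(\Delta\tr S+\Div\Div S)\,dv$. Thus
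$$
D_v|W|^2=\sum_aP_a^*WP_au-\Delta|\nabla\alpha|^2-\Div\Div S.
$$
The result follows from Lemmas~\ref{lem:alg}~(3) and \ref{lem:divdiv}.
\end{proof}

\subsection{The potential $\psi$}
Set $\beta:=(W+\psi)\alpha=O(r^{-6})$. The $L^2$ norm of the harmonic projection of $\beta$ is the norm $|m(v,\cdot)|$ of the linear form $m(v,\cdot)$ on $\hh$.

\begin{proposition}\label{prop:psi}
The following equalities hold:
$$
2\sum_a\|\dot\psi_a\|_{L^2}^2=\|\beta\|_{L^2}^2-|m(v,\cdot)|^2,\qquad D_v\psi=-\la du,d\psi\ra-\tfrac12|\nabla\alpha|^2.
$$
\end{proposition}

\begin{proof}
\emph{(Step 1)} Differentiating $\Delta\psi=|W|^2$ and using \eqref{eq:BC}, we get $\Delta\dot\psi_a=-P_a^*\beta$. Since $\dot\psi_a\in L^2$, it follows that
$$
(1-e^{-T\Delta})\dot\psi_a=-P_a^*\int_0^Te^{-t\Delta}\beta\,dt.
$$
By Lemma~\ref{lem:alg}~(2), $2\sum_a\|(1-e^{-T\Delta})\dot\psi_a\|^2=\|(1-e^{-T\Delta})\beta\|^2$. Letting $T\to\infty$ gives the first equality.

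\emph{(Step 2)} By Lemma~\ref{lem:alg}~(2), the $L^2$ form $\sum_aP_a\dot\psi_a+\frac12\Delta\beta$ is harmonic. It is orthogonal to every $\alpha_w$ by integration by parts, so it vanishes. Hence, by Lemma~\ref{lem:var},
$$
-2\sum_a\dot\Delta_a\dot\psi_a=\la\alpha,\Delta\beta\ra=\la\alpha,\Delta(W\alpha)\ra+b\Delta\psi-\la db,d\psi\ra.
$$
We substitute this and Lemma~\ref{lem:euler} into
$$
\Delta D_v\psi=D_v|W|^2-2\sum_a\dot\Delta_a\dot\psi_a-(D_v\Delta)\psi.
$$
Since $b=\Delta u$ and $|W|^2=\Delta\psi$, the terms $b\Delta\psi$ cancel, and we obtain
$$
\Delta\big(D_v\psi+\tfrac12|\nabla\alpha|^2\big)=-\la du,d\Delta\psi\ra-\la d\Delta u,d\psi\ra+2\la\nabla^2u,\nabla^2\psi\ra.
$$
By Bochner's formula, the right hand side is $-\Delta\la du,d\psi\ra$. All the functions involved decay at infinity, so the maximum principle gives the second equality.
\end{proof}

\begin{theorem}\label{thm:E}
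We have
$$
D_v\E=\frac12\int_X(p+2q)\,dv-|m(v,\cdot)|^2.
$$
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:psi} and integration by parts,
\begin{align*}
D_v\E&=2\sum_a\|\dot\psi_a\|^2+2\int_X\psi\,D_v\psi\,dv\\
&=\int_X\big(|\beta|^2-b\psi^2-\psi|\nabla\alpha|^2\big)dv-|m(v,\cdot)|^2.
\end{align*}
Here $|\beta|^2=q+2\psi\la W\alpha,\alpha\ra+b\psi^2$ and $|\nabla\alpha|^2=2\la W\alpha,\alpha\ra-\frac12\Delta b$. Since $\int\psi\,\Delta b\,dv=\int p\,dv$, we get the result.
\end{proof}

\section{An explicit formula for the bilinear form $m$}

In this section we prove the following.

\begin{theorem}\label{thm:m}
For all $\zeta\in\U$ and $v,w\in\hh$,
$$
m_\zeta(v,w)=4\pi\sum_{\delta\in\Phi^+}\frac{v(\delta)\,w(\delta)}{|\zeta(\delta)|}.
$$
\end{theorem}

\subsection{The differential equation}
Choose a basis of $\hh$. Write $m_{ij}$ for the entries of $m$, $\zeta_k^a$ for the coordinates of $\zeta$, and $\partial_k^a=\partial/\partial\zeta_k^a$.

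\begin{lemma}\label{lem:sym}
For each $a$, the derivative $\partial_k^am_{ij}$ is symmetric in $i,j,k$.
\end{lemma}

\begin{proof}
We work in the family \eqref{eq:family}. Since $dd^c_a(\psi\omega)=-|W|^2dv$, it follows from \eqref{eq:BC} that the $(1,1)$-form
$$
\gamma_i:=\partial_i(\psi\omega)+W\alpha_i=O(r^{-5/2})
$$
is $dd_a^c$-closed. As $\omega\wedge\alpha_j=0$, we have $m_{ij}=-\int\gamma_i\wedge\alpha_j$. The derivative $\partial_k\alpha_j=dd^c_a(\partial_k\partial_j\varphi)$ pairs to zero with $\gamma_i$ by Stokes' theorem. Thus $\partial_km_{ij}=-\int\partial_k\gamma_i\wedge\alpha_j$. By \eqref{eq:Don}, $\partial_k\gamma_i-\partial_i\gamma_k$ is a sum of $\partial$ and $\db$ of forms which are $O(r^{-9})$. Its integral against the closed $(1,1)$-form $\alpha_j$ vanishes.
\end{proof}

\begin{proposition}\label{prop:harm}
$D_vm=0$ for all $v\in\hh$.
\end{proposition}

\begin{proof}
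Let $f=m_{ij}$. By Lemma~\ref{lem:sym}, the higher derivatives $\partial_k^a\partial_l^b\cdots f$ are symmetric in their lower indices. Put $N_{kl}=\sum_b\partial_k^b\partial_l^bf$. We have to show that $N_{kl}=0$.

The function $f$ is ${\rm SO}(3)$-invariant, so $\sum_k(\zeta_k^a\partial_k^b-\zeta_k^b\partial_k^a)f=0$. Applying $\partial_l^b$ and summing over $b$, we get
$$
\sum_k\zeta_k^aN_{kl}=2\partial_l^af+\sum_{k,b}\zeta_k^b\partial_k^b\partial_l^af.
$$
The right hand side vanishes, because $f$ is homogeneous of degree $-1$. Take $a=3$ and apply $\partial_n^3$. This gives $N_{nl}+\sum_k\zeta_k^3\partial_k^3N_{nl}=0$, so that
$$
\lambda\,N_{nl}(\zeta_1,\zeta_2,\lambda\zeta_3)
$$
is independent of $\lambda>0$. If $(\zeta_1,\zeta_2,0)\in\U$, we let $\lambda\to0$ and find $N_{nl}(\zeta)=0$. Such $\zeta$ are dense in $\U$.
\end{proof}

\subsection{The Eguchi--Hanson instanton}
Consider the Eguchi--Hanson metric \cite{EH} whose exceptional sphere has area $\pi$. It has a radial coordinate $r\geq1$ with $|dr|^2=1-r^{-4}$. After integration over the level sets, its volume form is $\pi^2r^3dr$. The eigenvalues of $W$ are $8r^{-6}$, $-4r^{-6}$, $-4r^{-6}$. The $L^2$ harmonic form $\alpha$ with period $2$ satisfies $W\alpha=8r^{-6}\alpha$ and $|\alpha|^2=8\pi^{-2}r^{-8}$. The equation
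$$
-r^{-3}\big(r^3(1-r^{-4})\psi'\big)'=96\,r^{-12}
$$
has the regular decaying solution $\psi=6r^{-2}+2r^{-6}$. Therefore
$$
\int\la(W+\psi)\alpha,\alpha\ra\,dv=\int_1^\infty(6r^{-2}+10r^{-6})\,8r^{-5}dr=16.
$$
By scaling, this proves Theorem~\ref{thm:m} when $\Phi$ has type $A_1$.

\subsection{Behavior of $m$ under the degeneration}

\begin{proposition}\label{prop:res}
Let $\delta\in\Phi$. Suppose that $|\zeta_j(\delta)|=1$ and that $|\zeta_j(\delta')|\to\infty$ for all roots $\delta'\neq\pm\delta$. Then $m_{\zeta_j}(v,v)\to4\pi v(\delta)^2$ for all $v\in\hh$.
\end{proposition}

\begin{proof}
It suffices to show that every subsequence has a further subsequence with this limit.

\emph{(Step 1)} By Proposition~\ref{prop:unif}, $W$ and $\psi$ are uniformly bounded. After a rotation of $\zeta_j$, Theorem~\ref{thm:Kr}~(3) gives a holomorphic sphere of area at most $1$. By the Gauss equation and the Gauss--Bonnet formula, it contains a point $x_j$ with $|W|(x_j)\geq c$. Let $Y$ be the limit given by Lemma~\ref{lem:bubble}. Every root of $Y$ is mapped to $\pm\delta$. Hence $Y$ is the Eguchi--Hanson instanton with exceptional sphere of area $1$.

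Suppose that $|W|(y_j)$ is bounded away from zero along a subsequence with $d(x_j,y_j)\to\infty$. The same argument then gives two disjoint spheres in the classes $\pm\delta$, which contradicts $\delta\cdot\delta=-2$. Using also \eqref{eq:psibound}, we conclude that
\begin{equation}\label{eq:tail}
\lim_{R\to\infty}\limsup_{j\to\infty}\sup_{d(x,x_j)\geq R}(|W|+\psi)(x)=0.
\end{equation}

\emph{(Step 2)} By elliptic estimates, $\psi$ and $\alpha_v$ converge smoothly on compact subsets of $Y$ along a subsequence. The limit of $\psi$ solves $\Delta\psi=|W|^2$ and decays by \eqref{eq:tail}, so it is the potential of $Y$. The limit of $\alpha_v$ is the $L^2$ harmonic form on $Y$ with period $\pm v(\delta)$. Since $\|\alpha_v\|_{L^2}=|v|$ is fixed, \eqref{eq:tail} allows us to pass to the limit in the integral defining $m$. The result follows from Section~6.2.
\end{proof}

Call $(\zeta,v)\in\U\times\hh$ \emph{generic} if $v(\delta)\neq0$ for all roots and the points
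$$
s_\delta:=-\zeta(\delta)/v(\delta)\in\R^3\qquad(\delta\in\Phi^+)
$$
are distinct. Generic pairs are dense, since distinct positive roots are not proportional. For a generic pair,
\begin{equation}\label{eq:line}
|(\zeta+v\otimes s)(\delta)|=|v(\delta)|\,|s-s_\delta|\qquad(s\in\R^3).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:m}]
Let $(\zeta,v)$ be generic. Let $f(s)$ be the difference of the two bilinear forms in the statement, evaluated at $\zeta+v\otimes s$. By Proposition~\ref{prop:harm} and \eqref{eq:line}, $f$ is harmonic away from the points $s_\delta$. By Proposition~\ref{prop:res} and homogeneity, $f=o(|s-s_\delta|^{-1})$ near $s_\delta$, so these singularities are removable. By Proposition~\ref{prop:unif}~(1), $f$ tends to zero at infinity. Hence $f=0$, and the theorem follows by continuity.
\end{proof}

\section{An explicit formula for the determinant}

\subsection{Proof of Theorem~\ref{thm:main}}

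\begin{lemma}\label{lem:roots}
For all $v\in\hh$, we have
$$
D_v\sum_{S\in\mathcal S}\log\ell_S=\frac12\Big|\sum_{\delta\in\Phi^+}\frac{v(\delta)}{|\zeta(\delta)|}\,\delta\Big|^2.
$$
\end{lemma}

\begin{proof}
The diagonal terms on the right are $v(\delta)^2/|\zeta(\delta)|^2=D_v\log|\zeta(\delta)|$. Two distinct non-orthogonal positive roots lie in a unique subsystem $S=\{\pm\delta_1,\pm\delta_2,\pm\delta_3\}$ of type $A_2$, where $\delta_1+\delta_2+\delta_3=0$ and $\la\delta_i,\delta_j\ra=-1$ for $i\neq j$. Put $v_i=v(\delta_i)$, $r_i=|\zeta(\delta_i)|$, $n_i=\zeta(\delta_i)/r_i$ and $\ell=r_1+r_2+r_3$. The off-diagonal terms belonging to $S$ add up to $-\sum_{i<j}v_iv_j/r_ir_j$. On the other hand,
$$
D_v\log\ell=\frac2\ell\sum_i\frac{v_i^2}{r_i}-\frac1{\ell^2}\Big|\sum_iv_in_i\Big|^2.
$$
Let $\{i,j,k\}=\{1,2,3\}$. The law of cosines gives $\la n_i,n_j\ra=1-\ell(\ell-2r_k)/2r_ir_j$. Since $\sum v_i=0$, we get
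$$
\sum_i\frac{v_i^2}{r_i}=-\sum_{i<j}\frac{v_iv_j}{r_ir_j}(\ell-r_k),\qquad
\Big|\sum_iv_in_i\Big|^2=-\ell\sum_{i<j}\frac{v_iv_j}{r_ir_j}(\ell-2r_k).
$$
Hence $D_v\log\ell=-\sum_{i<j}v_iv_j/r_ir_j$.
\end{proof}

Define a function on $\U$ by
$$
U:=\log\det\Delta-\frac{\E}{960\pi^2}-\frac1{30}\sum_{S\in\mathcal S}\log\ell_S.
$$
By Theorems~\ref{thm:det}, \ref{thm:E} and \ref{thm:m},
$$
D_v\Big(\log\det\Delta-\frac\E{960\pi^2}\Big)=\frac{|m(v,\cdot)|^2}{960\pi^2}=\frac1{60}\Big|\sum_{\delta\in\Phi^+}\frac{v(\delta)}{|\zeta(\delta)|}\,\delta\Big|^2.
$$
Thus $D_vU=0$ for all $v$, by Lemma~\ref{lem:roots}. Summing over an orthonormal basis of $\hh$, we see that $U$ is harmonic, and hence smooth.

Let $(\zeta,v)$ be generic. The function $s\mapsto U(\zeta+v\otimes s)$ is harmonic away from the points $s_\delta$. By \eqref{eq:grad}, \eqref{eq:line} and Proposition~\ref{prop:unif}~(3), it grows at most logarithmically near these points and at infinity. So it extends harmonically to $\R^3$, and it is constant by Liouville's theorem. The derivative of $U$ at $\zeta$ in the directions $v\otimes\R^3$ therefore vanishes for a dense set of pairs $(\zeta,v)$. Hence $U$ is constant on the connected set $\U$.
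\qed

\begin{remark}
The function $\det\Delta$ is homogeneous of degree $\theta_\infty-Q/90$ in $\zeta$. Comparing degrees in Theorem~\ref{thm:main}, we get
$$
\theta_\infty=\frac Q{90}-\frac{Q^2|G|}{240}+\frac{\#\mathcal S}{30}.
$$
For $G$ cyclic of order $N$, we have $\#\mathcal S=\binom{N+1}3$ and $\theta_\infty=(N^2-1)(N^2+11)/720N$. For the type $E_8$, we have $\#\mathcal S=1240$ and $\theta_\infty=87109/86400$. In both cases this equals
$$
\frac1{|G|}\sum_{\gamma\in G\setminus\{1\}}(2-\tr\gamma)^{-2},
$$
the heat trace constant of the cone $\C^2/G$. As this value was not used in the proof, it provides an independent check of the coefficients.
\end{remark}

\subsection{The Gibbons--Hawking multi-instantons}
Let $x_1,\ldots,x_N$ be distinct points of $\R^3$, where $N\geq2$. Put $r_{ij}=|x_i-x_j|$ and $V=\sum_i1/(2|x-x_i|)$. The ALE instantons of type $A_{N-1}$ are the metrics \cite{GH}
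$$
g=V\,|dx|^2+V^{-1}\vartheta^2,\qquad d\vartheta=*dV,
$$
where $\vartheta$ is a connection form of period $2\pi$.

\begin{corollary}\label{cor:GH}
Up to an additive constant depending only on $N$,
\begin{align*}
\log\det\Delta&=\frac1{30}\sum_{i<j}\log r_{ij}+\frac1{30}\sum_{i<j<k}\log(r_{ij}+r_{jk}+r_{ki})\\
&\quad+\frac1{120\pi}\,{\rm f.p.}\!\int_{\R^3}V^3\Big(1-\frac{|\nabla V|^2}{4V^4}\Big)^2dx.
\end{align*}
Here ${\rm f.p.}$ denotes the constant term of the integral over $\{|x|\leq R\}$ as $R\to\infty$.
\end{corollary}

\begin{proof}
The positive roots correspond to the pairs $i<j$, and their periods have length $2\pi r_{ij}$. The subsystems of type $A_2$ correspond to the triples. Let $L=\sum\partial^2/\partial x_a^2$ on $\R^3$. On circle-invariant functions, $\Delta=-V^{-1}L$. In a suitable frame, $\pm W$ is the trace-free part of $\frac12V\nabla^2(V^{-2})$, which gives $|W|^2=\frac14V^{-1}L^2(V^{-1})$. Hence the function
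$$
2V-\tfrac14L(V^{-1})=2V-\frac{|\nabla V|^2}{2V^3}
$$
solves $\Delta\psi=|W|^2$ away from the centres. It is bounded near the centres and decays at infinity, so it equals $\psi$. The volume form integrates along the circles to $2\pi V\,dx$, and $r^2/|x|\to2N$ at infinity. The result now follows from Theorem~\ref{thm:main}.
\end{proof}

\begin{problem}
Evaluate the constant $C_G$ in terms of the characters of $G$.
\end{problem}

\begin{problem}
Extend Theorem~\ref{thm:main} to ALF gravitational instantons. The local identities of Sections~2.2 and 5.1 remain valid there, but the analysis at infinity and the use of homogeneity have to be replaced.
\end{problem}

\end{document}
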